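\documentclass[a4paper,11pt]{scrartcl}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\DeclareMathOperator{\rt}{rt}
\DeclareMathOperator{\Syn}{Syn}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prob}{Open Problem}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\Cerny}{\v{C}ern\'y}

\title{Semisimple synchronizing automata are as hard as the general ones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the maximum length of a shortest reset word has the same order of growth for semisimple synchronizing automata, and even for quasi-simple ones, as for all synchronizing automata. In particular, if the \Cerny{} conjecture holds in the semisimple case, then every synchronizing automaton with $n$ states has a reset word of length at most $4(n-1)^2$. We also transfer bounds from simple automata, with a loss that depends only on the underlying digraph.
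\end{abstract}

\section{Introduction}

An automaton $\A=\la Q,\Sigma,\delta\ra$ consists of a finite set of states $Q$, a finite alphabet $\Sigma$ and a map $\delta:Q\times\Sigma\to Q$. We write $q\cdot a$ for $\delta(q,a)$, and we use the same notation for words and for sets of states. A word $u$ is \emph{reset} if $|Q\cdot u|=1$. If such a word exists, then $\A$ is \emph{synchronizing}, and $\rt(\A)$ denotes the least length of a reset word. The \Cerny{} conjecture asserts that $\rt(\A)\le (n-1)^2$, where $n=|Q|$, and the automata of \cite{Ce64} attain this value. Pin and Frankl proved the bound $(n^3-n)/6$ \cite{Fr82,Pin83}. Szyku{\l}a \cite{Sz18} and Shitov \cite{Sh19} lowered its leading coefficient, which now stands at about $0.1654$. Surveys of the subject are given in \cite{Sz26,Vo22}.

Almeida and Rodaro \cite{AR16} proposed to attack the problem through the Wedderburn--Artin theorem. This led them to the class of \emph{semisimple} automata, which contains the \emph{simple} ones, those without proper non-trivial congruences. For a semisimple automaton in which no word has rank strictly between $1$ and $r$, Rodaro \cite{Ro17} obtained the bound $n(n-1)^2/(r(r-1))$ by means of packing numbers. A basic question about this approach is how much of the general problem would be solved by a good bound for these classes.

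Rodaro and Venturi \cite{RV25} conjectured that the simple case of the \Cerny{} conjecture implies the general one. They proved that three classes suffice: the simple, the \emph{quasi-simple} and the \emph{radical} automata. The first two consist of semisimple automata, while the third contains none. In \cite[Theorem D]{RV26} they showed that the cubic coefficient for all automata is at most the larger of $1/8$ and the coefficient for a certain class of simple automata. Thus, even a proof of the \Cerny{} conjecture for all semisimple automata would give only $(1/8+o(1))n^3$ by these results. We prove that it would give a quadratic bound. As far as the order of growth is concerned, the quasi-simple class alone is enough.

\begin{theorem}\label{theo: main}
Let $f:[1,\infty)\to[0,\infty)$ be a function such that $f(x)/x^2$ is non-decreasing. Suppose that every strongly connected quasi-simple synchronizing automaton with $N$ states has a reset word of length at most $f(N)$, for every $N$. Then every synchronizing automaton $\A$ with $n$ states satisfies
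$$
\rt(\A)\le \frac43 f(2n)+\frac{n(n-1)}2 .
$$
Moreover, if the \Cerny{} conjecture holds for strongly connected semisimple automata, then $\rt(\A)\le 4(n-1)^2$.
\end{theorem}

For simple automata we obtain a transfer with a loss. The \emph{diameter} of a strongly connected automaton is the least $d$ such that every state can be sent to every other by a word of length at most $d$. Its \emph{return length} is the least $g$ such that every transition lies on a closed walk of length at most $g$.

\begin{theorem}\label{theo: simple}
Let $c\ge1$, and suppose that every strongly connected simple synchronizing automaton with $N$ states has a reset word of length at most $cN^2$, for every $N$. Then every strongly connected synchronizing automaton $\A$ with $n\ge2$ states, diameter $d$ and return length $g$ satisfies
$$
\rt(\A)\le 2c\,\min\{(d+1)n^2,\ g^{2/3}n^{7/3}\}.
$$
\end{theorem}

Both results are reductions. They give no new unconditional bound for all automata, and they leave open the \Cerny{} conjecture and the exact form of the conjecture of Rodaro and Venturi.

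The proofs embed the classes of a minimal congruence into a new automaton that has the desired algebraic property and is not much faster to synchronize. For Theorem~\ref{theo: main} we add a letter that sends all the classes into a copy of the smallest one. The time saved by this letter is paid back in a delay line made of further copies of that class. The line needs only as many copies as there are classes, so the number of states at most doubles. For Theorem~\ref{theo: simple} we glue the classes together at one point.

\section{Congruences and radical words}

We first fix the notation, which is close to that of \cite{Ro17,RV26}. The set of reset words of $\A$ is denoted by $\Syn(\A)$. For a non-empty set $X\subseteq Q$, we let $\rt(X)$ be the least length of a word $u$ with $|X\cdot u|=1$.

A \emph{congruence} is an equivalence relation $\sigma$ on $Q$ such that $p\mathrel\sigma q$ implies $(p\cdot a)\mathrel\sigma(q\cdot a)$ for all $a\in\Sigma$. The identity relation is denoted by $\Delta$. If $X$ is a state, or a non-empty subset of a $\sigma$-class, then $[X]$ is the class containing it. The quotient $\A/\sigma$ is synchronizing if $\A$ is, and strongly connected if $\A$ is. Its diameter and return length do not exceed those of $\A$. An \emph{atom} is a minimal congruence different from $\Delta$. A \emph{monolith} is a least congruence different from $\Delta$.

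Suppose that $\A$ is strongly connected, that $\sigma$ has $m$ classes, and that $C$ is one of them. For each class $X$ we fix a word $\pi_X$ with
\begin{equation}\label{eq: paths}
X\cdot\pi_X\subseteq C,\qquad |\pi_X|\le m-1,
\end{equation}
and we take $\pi_C$ to be the empty word. If $\A$ is synchronizing, we may apply a reset word of $\A/\sigma$, then one of the words $\pi_X$, and then a word that is constant on $C$. Hence
\begin{equation}\label{eq: lifting}
\rt(\A)\le \rt(\A/\sigma)+(m-1)+\rt(C).
\end{equation}

The following standard lemma reduces our problems to the strongly connected case, see \cite{Ry97,Vo22}.

\begin{lemma}\label{lem: sink}
Let $\A$ be synchronizing, let $\A_0$ be its unique strongly connected subautomaton, and let $s$ be the number of states outside $\A_0$. Then $\rt(\A)\le\rt(\A_0)+s(s+1)/2$.
\end{lemma}
\begin{proof}
Suppose that $j\ge1$ states of the current image of $Q$ lie outside $\A_0$. A shortest path from the set of these states to $\A_0$ has its inner vertices among the other $s-j$ states outside $\A_0$. Its label therefore has length at most $s-j+1$, and applying it decreases $j$. After at most $1+2+\dots+s$ letters the image lies in $\A_0$.
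\end{proof}

\subsection{Simple, quasi-simple and semisimple automata}

Let $\A$ be synchronizing with at least two states. Words act linearly on the hyperplane of $\mathbb CQ$ consisting of the vectors with coordinate sum zero. The reset words are exactly those acting as $0$. A word is \emph{radical} if its action lies in the Jacobson radical of the algebra generated by the actions of all words. The automaton is \emph{semisimple} if every radical word is reset \cite{AR16}. The Jacobson radical is a nilpotent ideal. Hence, if $w$ is radical and $v$ is any word, some power of $wv$ is reset.

The automaton is \emph{simple} if $\Delta$ and the universal relation are its only congruences. It is \emph{quasi-simple} if it is not simple, it has a monolith $\mu$, and every word that is constant on each $\mu$-class is reset \cite{RV25,RV26}. We recall the next fact together with a short proof.

\begin{prop}[\cite{AR16,RV25}]\label{prop: semisimple}
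Simple and quasi-simple synchronizing automata are semisimple.
\end{prop}
\begin{proof}
Let $\mu$ be the monolith, which is the universal relation in the simple case. For a two-element set $e$ inside a $\mu$-class, put
$$
\Gamma(e)=\{e\cdot u: u\in\Sigma^*,\ |e\cdot u|=2\}.
$$
Let $\Gamma$ be minimal by inclusion among these families. Then $\Gamma(e)=\Gamma$ for every $e\in\Gamma$. The equivalence relation generated by $\Gamma$ is a congruence that differs from $\Delta$ and is contained in $\mu$, so it equals $\mu$.

If $w$ is not reset, then it is not constant on some $\mu$-class. Hence $|e\cdot w|=2$ for some $e\in\Gamma$. Since $e\cdot w\in\Gamma$, there is a word $v$ with $e\cdot wv=e$. No power of $wv$ is reset, so $w$ is not radical.
\end{proof}

\subsection{The automaton induced on a class}

Let $\A$ be strongly connected and synchronizing with $n$ states. Let $\sigma$ be a congruence with $m$ classes, and let $C$ be a class with $|C|\ge2$. The \emph{induced automaton} $\A_C$ has state set $C$, and its letters are the words
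$$
u\,\pi_{[C\cdot u]},\qquad |u|\le n-1 .
$$
This construction and the first part of the next lemma adapt the method of Berlinkov and Szyku{\l}a \cite{BS16} to a congruence class.

\begin{lemma}\label{lem: induced}
The automaton $\A_C$ is strongly connected and synchronizing, and
$$
\rt(C)\le (n+m-2)\rt(\A_C).
$$
If $\sigma$ is an atom, then $\A_C$ is simple.
\end{lemma}
\begin{proof}
For $p,q\in C$ there is a word $u$ with $|u|\le n-1$ and $p\cdot u=q$. Then $[C\cdot u]=C$, so $u$ is a letter of $\A_C$. Thus $\A_C$ is strongly connected.

Let $e$ be a word of $\A_C$ for which the size $r$ of $S=C\cdot e$ is minimum, and suppose that $r\ge2$. Fix $z\in S$ and define a linear form $\lambda$ on $\mathbb CQ$ by
$$
\lambda(q)=\begin{cases} r-1&\text{if } q\cdot\pi_{[q]}e=z,\\ -1&\text{otherwise.}\end{cases}
$$
For $u\in\Sigma^*$ put $s_u=\sum_{p\in S}p\cdot u\in\mathbb CQ$. If $|u|\le n-1$, then $u\pi_{[C\cdot u]}e$ permutes $S$, by the minimality of $r$. Hence $\lambda(s_u)=0$.

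The subspaces spanned by $\{s_u:|u|\le j\}$ start in dimension one and grow strictly until they stabilize. So the vectors $s_u$ with $|u|\le n-1$ span all the others, and $\lambda(s_u)=0$ for every $u$. But for a reset word $u$ we have $s_u=rq$ for some state $q$, and $\lambda(s_u)\ne0$. This contradiction shows that $r=1$. The inequality follows because every letter of $\A_C$ has length at most $n+m-2$.

Now let $\sigma$ be an atom, and let $\theta$ be a congruence of $\A_C$ that identifies two distinct states $p,q$. Let $\theta_j\subseteq\sigma$ be the equivalence relation on $Q$ generated by the pairs $(p\cdot u,q\cdot u)$ with $|u|\le j$. If $\theta_j=\theta_{j+1}$, then $\theta_j$ is a congruence of $\A$, and so it equals $\sigma$. Counting classes gives $\theta_{n-1}=\sigma$. Therefore $C$ is connected by the pairs $(p\cdot u,q\cdot u)$ with $|u|\le n-1$ and $C\cdot u\subseteq C$. These words $u$ are letters of $\A_C$, so these pairs belong to $\theta$. Hence $\theta$ is universal.
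\end{proof}

\section{Delay lines and wedges}

In this section $\A=\la Q,\Sigma,\delta\ra$ is a strongly connected synchronizing automaton with $n$ states, and $\sigma$ is an atom with $m$ classes. We allow $m=1$, which means that $\A$ is simple.

\subsection{The delay line}

Let $C$ be a class of the smallest size $b$, and assume that $b\ge2$. Put $k=\max\{1,m-1\}$. We construct an automaton $\B$ with state set
$$
P=Q\cup\bigl(C\times\{1,\dots,k\}\bigr).
$$
We identify $p\in C$ with $(p,0)$. We write $C_j=C\times\{j\}$ for $0\le j\le k$, so that $C_0=C$, and we put $D=C_k$.

The alphabet of $\B$ consists of $\Sigma$ and two new letters $x,y$. The letters of $\Sigma$ act on $Q$ as in $\A$ and fix every state of $P\setminus Q$. The letter $x$ acts by
$$
q\cdot x=(q\cdot\pi_{[q]},\,k-1)\quad (q\in Q),\qquad (p,j)\cdot x=(p,k-1)\quad(1\le j\le k).
$$
The letter $y$ acts by
$$
(p,0)\cdot y=(p,k),\qquad (p,j)\cdot y=(p,j-1)\quad(1\le j\le k-1),
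$$
and it fixes every state of $D$ and of $Q\setminus C$.

We call \emph{blocks} the $\sigma$-classes and the sets $C_1,\dots,C_k$. Each letter maps every block into a block, so the partition into blocks is a congruence $\tau$ of $\B$. Two features of the construction matter. Only $x$ can move the block $D$. Moreover, a block that has just received $x$ needs $k-1$ more letters to get back to $Q$.

\begin{lemma}\label{lem: control block}
The automaton $\B$ is strongly connected and synchronizing. A word is reset for $\B$ if and only if it is constant on $D$.
\end{lemma}
\begin{proof}
The word $xy^{k-1}$ maps $P$ into $C$, so following it by a reset word of $\A$ resets $\B$. All states of $Q$ are mutually reachable. The words $y$ and $yxy^{i}$, with $0\le i\le k-2$, map $C$ onto the blocks $C_k$ and $C_{k-1-i}$, respectively. Hence $\B$ is strongly connected.

Let $w$ be constant on $D$. A word without $x$ fixes $D$ pointwise, and $|D|\ge2$. So $w=w_1xw_2$, where $w_1$ does not contain $x$. Then
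$$
D\cdot w_1x=C_{k-1}=P\cdot w_1x .
$$
Thus $P\cdot w=D\cdot w$, and $w$ is reset. The converse is clear.
\end{proof}

\begin{lemma}\label{lem: delay}
We have $\rt(C)\le\rt(\B)$, where $\rt(C)$ is computed in $\A$.
\end{lemma}
\begin{proof}
Let $\kappa:P\to Q$ be the identity on $Q$ and send $(p,j)$ to $p$. Define the height of a block by $h(X)=0$ for $X\subseteq Q$, and by $h(C_j)=j$.

For a block $X$ and a letter $a$ of $\B$, define a word $u(X,a)\in\Sigma^*$ by
$$
u(X,a)=\begin{cases} a&\text{if $X\subseteq Q$ and $a\in\Sigma$,}\\ \pi_X&\text{if $X\subseteq Q$ and $a=x$,}\\ \text{the empty word}&\text{otherwise.}\end{cases}
$$
Then $\kappa(z\cdot a)=\kappa(z)\cdot u(X,a)$ for all $z\in X$. If $X'$ is the block containing $X\cdot a$, then
\begin{equation}\label{eq: potential}
|u(X,a)|\le 1+h(X')-h(X).
\end{equation}
Indeed, in the first case both sides equal $1$. In the second case the right-hand side equals $k$, and \eqref{eq: paths} applies. In the third case it suffices to note that no letter decreases the height by more than one.

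Let $w$ be a reset word of $\B$. Follow the block $D$ along $w$, and let $u$ be the product of the words $u(X,a)$ that occur. Then $C\cdot u=\kappa(D\cdot w)$ is a singleton. The heights in \eqref{eq: potential} telescope, and $D$ has the largest height. Hence $|u|\le|w|$.
\end{proof}

\begin{lemma}\label{lem: atom}
The congruence $\tau$ is an atom of $\B$.
\end{lemma}
\begin{proof}
Let $\rho$ be a congruence of $\B$ with $\Delta\neq\rho\subseteq\tau$. The word $xy^{k-1}$ maps each $C_j$ bijectively onto $C$. So $\rho$ identifies two distinct states of $Q$. The restriction of $\rho$ to $Q$ is a congruence of $\A$ contained in $\sigma$, and therefore it equals $\sigma$. In particular $C$ is a $\rho$-class. Every $C_j$ is the image of $C$ under a word, so it is a $\rho$-class too.
\end{proof}

It remains to remove the congruences that are disjoint from $\tau$. We use Birkhoff's standard argument for producing subdirectly irreducible quotients.

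\begin{prop}\label{prop: delay}
There is a strongly connected quasi-simple synchronizing automaton $\B'$ with $|\Sigma|+2$ letters and at most $n+kb$ states such that $\rt(C)\le\rt(\B')$. The number of states is at most $2n$, and it is at most $2n-b$ when $m\ge2$.
\end{prop}
\begin{proof}
Let $\theta$ be maximal among the congruences of $\B$ with $\theta\cap\tau=\Delta$, and put $\B'=\B/\theta$. This automaton is strongly connected and synchronizing. The bounds on its number of states follow from $mb\le n$.

A congruence that properly contains $\theta$ meets $\tau$ non-trivially, so it contains $\tau$ by Lemma~\ref{lem: atom}. Hence $\mu=(\theta\vee\tau)/\theta$ is a monolith of $\B'$.

Let $w$ be a word that is constant on each $\mu$-class of $\B'$. Then $D\cdot w$ lies in one $\theta$-class. It also lies in one block, so it is a singleton. By Lemma~\ref{lem: control block}, $w$ is reset for $\B$, and hence for $\B'$. This applies in particular to every reset word of $\B'$. So $\Syn(\B')=\Syn(\B)$, and Lemma~\ref{lem: delay} gives the required inequality.

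Finally, we check that $\mu$ is not universal. Suppose that $q\mathrel\theta z$ with $q\in Q$ and $z\in P\setminus Q$. The letters of $\Sigma$ fix $z$, so $(q\cdot u)\mathrel\theta z$ for all $u\in\Sigma^*$. By strong connectivity all of $Q$ lies in one $\theta$-class. This contradicts $\theta\cap\tau=\Delta$, because $|C|\ge2$. Thus $Q$ is a union of $\theta$-classes, as well as a union of blocks. Consequently $\theta\vee\tau$ is not universal, and $\B'$ is not simple.
\end{proof}

\subsection{The wedge}

To obtain a simple automaton we must destroy the congruence $\sigma$. We do so by identifying one state from each class.

\begin{prop}\label{prop: wedge}
Choose a state $z_X$ in each $\sigma$-class $X$. Suppose that each of these states can be sent to each other one by a word of length at most $\ell$. Then there is a strongly connected simple synchronizing automaton $\W'$ with at most $n-m+1$ states such that
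$$
\rt(X)\le(\ell+1)\rt(\W')
$$
for every class $X$.
\end{prop}
\begin{proof}
For classes $X,Y$ choose a word $\rho_{X,Y}$ of length at most $\ell$ with $z_X\cdot\rho_{X,Y}=z_Y$. We take $\rho_{Y,Y}$ to be empty. Since $\sigma$ is a congruence, $X\cdot\rho_{X,Y}\subseteq Y$.

Let $W$ be obtained from $Q$ by identifying all the states $z_X$, and let $\kappa:Q\to W$ be the natural map. Then $|W|=n-m+1\ge2$, and $\kappa$ is injective on each class. We define an automaton $\W$ on $W$. It has a letter $(Y,a)$ for each class $Y$ and each $a\in\Sigma$, acting by
$$
\kappa(q)\cdot(Y,a)=\kappa\bigl(q\cdot\rho_{[q],Y}\,a\bigr).
$$
The action is well defined, because the right-hand side equals $\kappa(z_Y\cdot a)$ for every $q=z_X$.

For $q\in Y$ we have $\kappa(q)\cdot(Y,a)=\kappa(q\cdot a)$. So the action of any word of $\A$ on any one class can be reproduced in $\W$. It follows that $\W$ is strongly connected. It is also synchronizing: a letter $(Y,a)$ maps $W$ into $\kappa([Y\cdot a])$, and on that class we can reproduce a reset word of $\A$.

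Let $\theta$ be a maximal proper congruence of $\W$. Then $\W'=\W/\theta$ is simple, strongly connected and synchronizing. Define a relation $\theta^*$ on $Q$ by
$$
p\mathrel{\theta^*}q\iff p\mathrel\sigma q\ \text{ and }\ \kappa(p)\mathrel\theta\kappa(q).
$$
By the previous paragraph, $\theta^*$ is a congruence of $\A$ contained in $\sigma$. If $\theta^*=\sigma$, then each set $\kappa(X)$ lies in one $\theta$-class. These sets have a common point and cover $W$, so $\theta$ would be universal. Since $\sigma$ is an atom, we conclude that $\theta^*=\Delta$.

Let $w$ be a reset word of $\W'$, and let $X$ be a class. On the $\kappa$-image of a class, each letter of $\W$ acts as a word of $\A$ of length at most $\ell+1$. Hence $\kappa(X)\cdot w=\kappa(X\cdot u)$ for some $u\in\Sigma^*$ with $|u|\le(\ell+1)|w|$. The set $X\cdot u$ lies in one $\theta^*$-class, so it is a singleton.
\end{proof}

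\section{Main result}

We now apply the constructions along a chain of congruences. At each step, either some class is a singleton and the step is cheap, or the number of states is at least halved.

\begin{lemma}\label{lem: chain}
Let $\mathcal C$ be a class of strongly connected synchronizing automata that is closed under quotients. Let $F:[1,\infty)\to[0,\infty)$ be such that $F(x)/x^2$ is non-decreasing. Suppose that, for every $\A\in\mathcal C$ with $n$ states and every atom of $\A$ without singleton classes, some class $C$ of this atom satisfies $\rt(C)\le F(n)$. Then every $\A\in\mathcal C$ with $n$ states satisfies
$$
\rt(\A)\le\frac43F(n)+\frac{n(n-1)}2 .
$$
\end{lemma}
\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Let $\sigma$ be an atom with $m\le n-1$ classes. Note that $F$ is non-decreasing and that
$$
\frac{m(m-1)}2+m-1\le \frac{n(n-1)}2 .
$$
If $\sigma$ has a singleton class $C$, then $\rt(C)=0$, and the claim follows from \eqref{eq: lifting} and the induction hypothesis. Otherwise $m\le n/2$, so $F(m)\le F(n)/4$. In this case \eqref{eq: lifting} gives
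$$
\rt(\A)\le \frac43F(m)+\frac{m(m-1)}2+m-1+F(n)\le\frac43F(n)+\frac{n(n-1)}2 . \qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo: main}]
The function $f$ is non-decreasing. By Proposition~\ref{prop: delay}, Lemma~\ref{lem: chain} applies to the class of all strongly connected synchronizing automata, with $F(x)=f(2x)$. This proves the first bound in the strongly connected case. The general case follows from Lemma~\ref{lem: sink}, since
$$
(n-s)(n-s-1)+s(s+1)\le n(n-1)\qquad(0\le s\le n-1).
$$

Now assume the \Cerny{} conjecture for strongly connected semisimple automata. By Proposition~\ref{prop: semisimple}, it then holds for strongly connected simple and quasi-simple automata. We prove $\rt(\A)\le4(n-1)^2$ by induction on $n$.

Since $4(n-s-1)^2+s(s+1)/2\le4(n-1)^2$ for $0\le s\le n-1$, Lemma~\ref{lem: sink} allows us to assume that $\A$ is strongly connected. We may also assume that $n\ge2$ and that $\A$ is not simple. Let $\sigma$ be an atom with $m\ge2$ classes, and let $C$ be a class of the smallest size $b$. By \eqref{eq: lifting} and the induction hypothesis,
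$$
\rt(\A)\le4(m-1)^2+(m-1)+\rt(C).
$$
We distinguish three cases.
\begin{itemize}
\item If $b=1$, then $\rt(C)=0$ and $m\le n-1$, and the claim follows.

\item Suppose that $2\le b\le\sqrt n$. Then $m\le n/2$, so $4(m-1)^2+(m-1)\le(n-1)^2$. The automaton $\A_C$ is simple, so Lemma~\ref{lem: induced} gives
$$
\rt(C)\le(n+m-2)(b-1)^2\le\tfrac32(n-1)^2 .
$$
Thus $\rt(\A)\le\frac52(n-1)^2$.

\item Suppose that $b>\sqrt n$. Then $b\ge2$ and $m^2<n$, so
$$
4(m-1)^2+(m-1)=4m^2-7m+3\le4n-5 .
$$
The automaton of Proposition~\ref{prop: delay} has at most $2n-2$ states. Hence
$$
\rt(C)\le(2n-3)^2=4(n-1)^2-(4n-5).
$$
Adding the two estimates gives the claim. \qedhere
\end{itemize}
\end{proof}

\begin{cor}\label{cor: equivalence}
For every real $\beta\ge2$ the following statements are equivalent, where $n$ is the number of states.
\begin{enumerate}
\item All synchronizing automata have reset words of length $O(n^\beta)$.
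\item All synchronizing automata have radical words of length $O(n^\beta)$.
\item All semisimple synchronizing automata have reset words of length $O(n^\beta)$.
\item All strongly connected quasi-simple synchronizing automata have reset words of length $O(n^\beta)$.
\end{enumerate}
\end{cor}
\begin{proof}
Reset words are radical, so 1 implies 2. In a semisimple automaton radical words are reset, so 2 implies 3. Proposition~\ref{prop: semisimple} shows that 3 implies 4, and Theorem~\ref{theo: main} shows that 4 implies 1.
\end{proof}

The implication from 2 to 1 in the quadratic case is due to Almeida and Rodaro \cite{AR16}. The new implications are those from 3 and from 4 to 1.

\begin{proof}[Proof of Theorem~\ref{theo: simple}]
Fix $d\ge1$ and $g\ge2$. These inequalities hold for the diameter and the return length of every strongly connected automaton with at least two states.

Consider first the strongly connected synchronizing automata of diameter at most $d$. Proposition~\ref{prop: wedge} applies to them with $\ell=d$. So Lemma~\ref{lem: chain} applies with $F(x)=c(d+1)x^2$, and it gives $\rt(\A)\le 2c(d+1)n^2$.

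Now let $\A$ have return length at most $g$. Let $\sigma$ be an atom with $m$ classes, none of them a singleton, and let $C$ be a class of the smallest size $b$. Take a spanning tree of $\A/\sigma$ directed away from $C$. Choose $z_C\in C$ arbitrarily, and put $z_Y=z_X\cdot a$ whenever the tree has an edge from $X$ to $Y$ labelled by $a$. For every such edge, the states $z_X$ and $z_Y$ can be sent to one another by words of length at most $g-1$. Hence Proposition~\ref{prop: wedge} applies with $\ell=(m-1)(g-1)$, and it gives
$$
\rt(C)\le c\,mg\,n^2 .
$$
On the other hand, $\A_C$ is simple, $m\le n/2$ and $b\le n/m$. So Lemma~\ref{lem: induced} gives
$$
\rt(C)\le\frac32\,c\,\frac{n^3}{m^2}.
$$
Take the geometric mean of these two bounds with weights $2/3$ and $1/3$. We obtain $\rt(C)\le F(n)$, where
$$
F(x)=(3/2)^{1/3}\,c\,g^{2/3}x^{7/3}.
$$
We now apply Lemma~\ref{lem: chain} to the automata of return length at most $g$. Since $\frac43(3/2)^{1/3}<1.53$ and $n(n-1)/2<0.32\,g^{2/3}n^{7/3}$, we get $\rt(\A)\le2c\,g^{2/3}n^{7/3}$.
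\end{proof}

We close the section with a lifting result that has no loss. Rodaro and Venturi \cite[Section 3]{RV25} showed that the \Cerny{} bound lifts from $\A/\sigma$ to $\A$ when $\sigma$ has a class of size at most two, or of size at most four if $n\ge9$. Lemma~\ref{lem: induced} allows this size to grow with $n$.

\begin{prop}\label{prop: exact}
Let $\A$ be a strongly connected synchronizing automaton with $n$ states. Let $\sigma\ne\Delta$ be a congruence such that $\A/\sigma$ satisfies the \Cerny{} bound, and let $b$ be the smallest size of a $\sigma$-class. Then $\rt(\A)\le(n-1)^2$ in each of the following cases:
\begin{itemize}
\item $b^3\le2n$;
\item $b^2\le n$, and the \Cerny{} conjecture holds for automata with $b$ states.
\end{itemize}
In particular, in a counterexample with the minimum number $n$ of states, every class of every congruence other than $\Delta$ has more than $\sqrt n$ elements.
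\end{prop}
\begin{proof}
Let $m$ be the number of classes, and let $C$ be a class of size $b$. By \eqref{eq: lifting}, $\rt(\A)\le m(m-1)+\rt(C)$. This settles the case $b=1$, since $m\le n-1$.

For $b\ge2$ we use Lemma~\ref{lem: induced} together with $m\le n/b$. If $b=2$, then $\rt(\A_C)=1$, and
$$
\rt(\A)\le m^2+n-2\le \frac{n^2}4+n-2\le(n-1)^2 .
$$
So let $b\ge3$. In both cases of the statement this forces $n\ge9$.

If $b^3\le2n$, then the Pin--Frankl bound gives $\rt(\A_C)\le n/3$. Hence
$$
\rt(\A)\le \frac{n^2}9+\frac{4n}3\cdot\frac n3=\frac59n^2\le(n-1)^2 .
$$
In the second case,
$$
\rt(\A)\le\frac{n^2}{b^2}+n\Bigl(1+\frac1b\Bigr)(b-1)^2\le\frac{n^2}{b^2}+n(b^2-b).
$$
The last expression is convex in $b$. At $b=2$ it equals $n^2/4+2n$, and at $b=\sqrt n$ it equals $n^2-n^{3/2}+n$. Both values are at most $(n-1)^2$ when $n\ge9$.

Finally, a counterexample with the minimum number of states is strongly connected by Lemma~\ref{lem: sink}. All automata with fewer states satisfy the conjecture, so the second case applies to it.
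\end{proof}

\section{Conclusion and open problems}

By Corollary~\ref{cor: equivalence}, semisimplicity may be assumed for free in any attempt to prove a quadratic bound, or a bound $O(n^{3-\varepsilon})$. In particular, the radical automata of \cite{RV25} need no separate treatment for such questions. In the other direction, any superquadratic family of automata can be turned into a superquadratic family of quasi-simple ones.

The factor $4$ in Theorem~\ref{theo: main} comes from the delay line, which may double the number of states. We do not know how to avoid it.

\begin{prob}
Does the \Cerny{} conjecture for semisimple automata imply the bound $(n-1)^2$ for all synchronizing automata?
\end{prob}

For simple automata, Theorem~\ref{theo: simple} transfers a quadratic bound with a polylogarithmic loss when the diameter is polylogarithmic. It yields a subcubic bound whenever the return length is $o(n)$. The loss comes from the words $\rho_{X,Y}$, which the wedge executes in one step. They may have linear length even when $\sigma$ has only two classes, and a delay line long enough to pay for them would then need too many states. Removing this loss would prove the quadratic form of the conjecture of Rodaro and Venturi.

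\begin{prob}
Does a quadratic bound for simple synchronizing automata imply a quadratic bound, or at least a bound $O(n^{3-\varepsilon})$, for all synchronizing automata?
\end{prob}

The \emph{former-rank} of an automaton is the least size of an image of $Q$ that is not a singleton. In \cite{Ro17}, former-rank two is singled out as the decisive case. Our constructions do not control this parameter.

\begin{prob}
Does Corollary~\ref{cor: equivalence} remain true if statement 4 is restricted to automata of former-rank two?
\end{prob}

\end{document}
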